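\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acoro}[athm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bF}{\mathbb{F}}
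\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ul}{\underline}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\holim}{holim}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{\large\bfseries Sharp stability for symmetric diffeomorphism groups\\ in codimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 \textit{Mathematics Subject Classification}: 55R40, 55R80, 57R40, 57S05.}
\footnotetext{\textit{Key words}: Homological stability, diffeomorphism groups, parametric connected sum, conical singularities, spaces of submanifolds, multiple disjunction.}}

\begin{abstract}
Palmer proved that the \emph{symmetric diffeomorphism groups} of an $m$-manifold are homologically stable under parametric connected sum along a $p$-manifold, provided that $p\leq\frac12(m-3)$ and that the gluing data satisfy two further conditions.

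We prove integral stability for all $p\leq m-3$, assuming only that the summands can be permuted, which is automatic in Palmer's range. With $n$ summands, the stable range is $n/\max(2,d)$, where $d=\lfloor (m-2)/(m-p-2)\rfloor$. The same holds for symmetric mapping class groups, for manifolds with conical singularities, for moduli spaces of disconnected submanifolds and for motion groups.

The result is optimal in two senses. For every such pair $(m,p)$ the range is exact in every positive homological degree. For every $m\geq4$ stability fails in codimension two, already for the first homology and for unlinked, unknotted spheres.
\end{abstract}

\section{Introduction}

Adding a point near the boundary of a connected manifold $M$ does not change the homology of its space of unordered $n$-point configurations in degrees up to $\frac n2$, by the work of McDuff and Segal \cite{McD75,Seg79}. Tillmann \cite{Til16} deduced stability for the diffeomorphism groups of $M$ with $n$ marked points, or with $n$ connected summands that may be permuted. Palmer then replaced the point by a closed manifold $P$, first for configuration spaces \cite{Pal21} and then for diffeomorphism groups \cite{Pal18b}. Marked points now become conical singularities, and connected sum becomes \emph{parametric connected sum}, an operation that includes surgery.

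Palmer's theorems require the dimensions $p$ of $P$ and $m$ of $M$ to satisfy $p\leq\frac12(m-3)$, and he asks in \cite{Pal21} whether this can be weakened. For spaces of submanifolds, Gu\`es \cite{Gue25} has since reached $p\leq\frac12(m-2)$. Beyond that point the copies of $P$ can link one another.

We show that the correct condition is $p\leq m-3$, and we find the exact stable range. Its slope is $\frac12$ as long as $3p+5\leq 2m$, and then decreases in steps to $\frac1{m-2}$ in codimension three. The decrease is caused by \emph{Brunnian} motions, which involve several copies of $P$ and become trivial when any one copy is forgotten.

\subsection{Parametric connected sum}\label{ss:setting}

We recall the setting of \cite{Pal18b}. Let $M$ be a smooth connected $m$-manifold and let $P\subset\partial M$ be a non-empty closed $p$-dimensional submanifold. Push $P$ into the interior and let $T\to P$ be its normal disc bundle. Let $N$ be a compact $m$-manifold with an embedding of $T$ into its interior. Take $n$ parallel copies of $T$ in a collar of $\partial M$, remove their interiors, and glue a copy of $N\sm\mathring T$ to each new copy of $\partial T$. The result is written $M\,\sharp_{nP}\,nN$.

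Let $\Diff_{\mathrm{fib}}(T)$ be the group of diffeomorphisms of $T$ that cover a diffeomorphism of $P$ and are linear isometries on fibres, and fix a subgroup $H$ of it. A diffeomorphism of $M\,\sharp_{nP}\,nN$ is \emph{$H$-symmetric} if it is the identity near $\partial M$, permutes the $n$ summands, and acts through $H\wr\Sigma_n$ on the $n$ necks along which they are attached. Lengthening the collar and attaching one more summand there gives a homomorphism between the groups of such diffeomorphisms:
\begin{equation}\label{eq:stab}
\Sigma_H\Diff(M\,\sharp_{nP}\,nN)\longrightarrow\Sigma_H\Diff(M\,\sharp_{(n+1)P}\,(n+1)N).
\end{equation}
The homology of a topological group will always be that of its classifying space, with integer coefficients unless others are named. Theorem A of \cite{Pal18b} says that \eqref{eq:stab} is split-injective on homology, and an isomorphism up to degree $\frac n2-1$ (or $\frac n2$ over a field), under three hypotheses. In them, $z$ denotes the projection $\Diff_{\mathrm{fib}}(T)\to\Diff(P)$.
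\begin{itemize}
\item[(a)] $p\leq\frac12(m-3)$.
\item[(b)] $z(H)$ is open, $H\cap\ker z$ is closed in $\ker z$, and $\ker z/(H\cap\ker z)$ is path-connected.
\item[(c)] Each element of $H$ extends over $N$.
\end{itemize}

\begin{defn}
The summands are \emph{interchangeable} if, for every $n$, every permutation of them is induced by an $H$-symmetric diffeomorphism. The submanifold $P$ is \emph{displaceable} if it can be moved off itself by an isotopy in $\partial M$.
\end{defn}

If $P$ is displaceable, then the summands are interchangeable for all $H$ and $N$ (Lemma \ref{l:swap}). This covers every $P$ that lies in a chart of $\partial M$, and every $P$ with a nowhere-zero normal vector field in $\partial M$. By general position it also covers every $P$ with $2p+2\leq m$, so interchangeability follows from (a).

\subsection{Results}

For $p\leq m-3$, we set throughout the paper
\begin{equation}\label{eq:d}
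c=m-p-2,\qquad d=\Bigl\lfloor\frac{m-2}{m-p-2}\Bigr\rfloor,\qquad \delta=\max(2,d).
\end{equation}
Thus $d=1$ exactly when (a) holds, and $\delta=2$ exactly when $3p+5\leq2m$.

\begin{athm}\label{tmain}
Let $p\leq m-3$, let $H$ and $N$ be arbitrary, and suppose that the summands are interchangeable. Then \eqref{eq:stab} is split-injective on homology, and it is an isomorphism on $H_q$ for $q\leq n/\delta$. If $d=1$, it is an isomorphism on $H_q(-;\bZ[\frac12])$ for $q\leq n$. The same statements hold for the symmetric mapping class groups $\pi_0\Sigma_H\Diff(M\,\sharp_{nP}\,nN)$.
\end{athm}

Under (a), this removes hypotheses (b) and (c) and gains one degree. Outside (a) it applies, for example, to iterated surgery on any sphere of dimension at most $m-3$ that is framed in $\partial M$. The statement about mapping class groups was suggested, under (a), in \cite[\S1.5]{Pal18b}.

Let $\mathbf M_n$ be obtained from $M$ by collapsing a tubular neighbourhood of each of the $n$ copies of $P$ to a point, so that it has $n$ conical singularities with link $\partial T$. Let $\Diff_H^{\partial T}(\mathbf M_n)$ be its group of diffeomorphisms that are the identity near $\partial M$ and are given by cones on elements of $H$ near the singularities \cite[\S8]{Pal18b}.

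\begin{acoro}\label{csing}
If $p\leq m-3$ and $P$ is displaceable, then for every $H$ the groups $\Diff_H^{\partial T}(\mathbf M_n)$ satisfy the conclusions of Theorem \ref{tmain} on homology.
\end{acoro}

For an open subgroup $G\leq\Diff(P)$, let $C_{nP}(M;G)$ be the path-component of $n$ parallel copies of $P$ in $\Emb(nP,\mathring M)/(G\wr\Sigma_n)$. This is the moduli space of disconnected submanifolds of \cite{Pal21}.

\begin{athm}\label{tsub}
If $p\leq m-3$ and $P$ is displaceable, then the same conclusions hold for the spaces $C_{nP}(M;G)$ and for the motion groups $\pi_1C_{nP}(M;G)$.
\end{athm}

All three results are cases of Theorem \ref{tgeneral}. There, only the handle dimension of $P$ matters, and $P$ need not lie in the boundary: it may for instance be knotted in a ball.

Theorem \ref{tmain} makes $H_q$ stable from $n=\delta q$ onwards. The next result says that it need not be stable one step earlier.

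\begin{athm}\label{tsharp}
Let $0\leq p\leq m-3$. There is a closed $p$-manifold $P$ in a chart of $\partial D^m$ with the following property. For $M=D^m$, $H=1$, any $N$ and any $q\geq1$, the map \eqref{eq:stab} with $n=\delta q-1$ is not surjective on $H_q$. If $\delta=2$, this is so for all $M$, $H$, $N$ and all displaceable $P$.
\end{athm}

\subsection{The hypotheses}

Stability does hold in codimension two for points in surfaces and, by Kupers \cite{Kup20}, for unlinks in $3$-manifolds. The analogous statement is false in every higher dimension.

\begin{athm}\label{tcodim}
Let $m\geq4$, let $M=(S^2\times D^{m-2})\,\natural\,(S^{m-2}\times D^2)$ and let $P$ be a round $(m-2)$-sphere in a chart of $\partial M$. For all $H$, $N$ and $n$, the map induced by \eqref{eq:stab} on $H_1$ has cokernel of infinite rank. So does the map induced by $C_{nP}(M;G)\to C_{(n+1)P}(M;G)$, for all $G$.
\end{athm}

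Interchangeability cannot be omitted either. If $H$ does not allow the copies of $T$ in $M$ to be permuted, then stability fails for some $N$, and this does occur in codimension three; see \S\ref{ss:necessity}.

\subsection{Related results and the method}\label{ss:related}

The closest earlier work is that of Gu\`es \cite{Gue25}. For copies of $P$ in a ball in an open manifold, with $p$ now the handle dimension, he proves stability for spaces of submanifolds up to degree $\frac{n-1}2$ if $2p+3\leq m$ (and $n-1$ after inverting $2$), and up to degree $\frac{n-3}2$ if $2p+2=m$. He also obtains periodicity for closed $M$, which we do not consider, and applications to some symmetric diffeomorphism groups.

Our proof of stability follows his strategy. One considers the cube of spaces obtained by forgetting some of $r$ ordered copies of $P$. It is highly cartesian by the multiple disjunction theorem of Goodwillie and Klein \cite{GK15}, and hence highly cocartesian by a theorem of Goodwillie \cite{Goo92}. This reduces the problem to the homology of symmetric groups. The second step needs good estimates for the small faces of the cube as well. For squares, multiple disjunction gives $m-2p-1$, and this is why \cite{Gue25} stops at $2p+2\leq m$.

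Our additional observation is Lemma \ref{l:tfib}: after passing to the relevant path-components, the stabilisation maps force \emph{every} face to be $1$-cartesian. Multiple disjunction is then needed only for the faces of dimension greater than $d$. We formulate the outcome as a general criterion, Theorem \ref{tcriterion}, which deduces homological stability from the vanishing of Brunnian homotopy groups and makes no nilpotence or finiteness assumption. For simply-connected spaces, a related passage between homotopy and cohomology is due to Kupers and Miller \cite{KM18}.

The ratio $\frac{m-2}{m-p-2}$ already occurs in work of Buryak \cite{Bur26}. Using hairy graph complexes, he shows for $P\subset\bR^{m-2}$ that the degree-$q$ \emph{rational} cohomology of the spaces of ordered, parametrised, unlinked copies of $P$ in $\bR^m$ is generated in arity at most $q\frac{m-2}{m-p-2}$, with a refinement when $2p+2\leq m$. Theorem \ref{tcriterion}(i) and Proposition \ref{p:brunnian} give a bound of this kind over $\bZ$, for any $M$ with boundary, and with the ratio rounded down.

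The examples in Theorem \ref{tsharp} are one-parameter versions of the higher-order linking studied by Haefliger and Koschorke \cite{Hae66,Kos97}, built by a graphing construction (cf.\ \cite{Koy}). The diffeomorphisms in Theorem \ref{tcodim} are modelled on the barbell diffeomorphisms of Budney and Gabai \cite{BG23}.

\begin{rmk}
We do not identify the stable homology, and we say nothing about knotted circles in $3$-manifolds. For $\delta\geq3$ our examples in Theorem \ref{tsharp} are disconnected, and a particular $P$ may well have a better stable range.
\end{rmk}

\paragraph{Outline.}
In \S\ref{s:groups} we set up a framework containing all of the groups and spaces above, and in \S\ref{s:hs} we state the general stability theorem. The criterion is stated in \S\ref{s:systems}, applied in \S\ref{s:proof} and proved in \S\ref{s:criterion}. The implications are:
\[
\text{\cite{Goo92}}\ \xrightarrow{\ \S\ref{s:criterion}\ }\ \text{Theorem \ref{tcriterion}}\ \xrightarrow{\ \text{\S\ref{s:proof} and \cite{GK15}}\ }\ \text{Theorem \ref{tgeneral}}\ \xrightarrow{\ \S\ref{s:hs}\ }\ \text{\ref{tmain}, \ref{csing} and \ref{tsub}}.
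\]
Theorems \ref{tsharp} and \ref{tcodim} are proved in \S\ref{s:sharp} and \S\ref{s:failure}.

\section{Symmetric diffeomorphism groups and stabilisation maps}\label{s:groups}

\begin{notation}
We write $\ul n=\{1,\ldots,n\}$ and $nQ=\ul n\times Q$. Spaces of smooth maps carry the topology of $C^\infty$ convergence on compact sets, and $\Diff_\partial$ denotes diffeomorphisms that are the identity near the boundary. For a topological group $K$, we write $EK\to BK$ for a functorial universal bundle and $(-)_{hK}$ for the Borel construction. For $t\geq0$ we put
\[
M_t=M\cup_{\partial M}(\partial M\times[0,t]),\qquad M_\infty=M\cup_{\partial M}(\partial M\times[0,\infty)),
\]
and we call $\partial M\times(k-1,k)$ the $k$th \emph{slab}.
\end{notation}

\begin{defn}
An \emph{input} consists of a connected $m$-manifold $M$ with non-empty boundary, a compact manifold $Q$ (possibly with boundary), an embedding $\tau\colon Q\hookrightarrow\partial M\times(0,1)$, and a topological group $\Lambda$ with a continuous homomorphism $\rho\colon\Lambda\to\Diff(Q)$. We let $\tau_k$ be the translate of $\tau$ into the $k$th slab, and we put
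\[
\Phi_n=\tau_1\sqcup\cdots\sqcup\tau_n\colon nQ\hookrightarrow\mathring M_n .
\]
The induced homomorphism $\Lambda\wr\Sigma_n\to\Diff(nQ)$ is also written $\rho$.
\end{defn}

\begin{defn}
The \emph{symmetric diffeomorphism groups} of an input are
\[
\Gamma_n=\{(\varphi,g)\in\Diff_\partial(M_n)\times(\Lambda\wr\Sigma_n)\mid\varphi\circ\Phi_n=\Phi_n\circ\rho(g)\}.
\]
The stabilisation map $\Gamma_n\to\Gamma_{n+1}$ extends $\varphi$ and $g$ by the identity. The \emph{moduli space} $C_n$ is the path-component of $\Phi_n$ in $\Emb(nQ,\mathring M_n)_{h(\Lambda\wr\Sigma_n)}$, and the stabilisation map $C_n\to C_{n+1}$ adjoins $\tau_{n+1}$.
\end{defn}

\begin{eg}\label{eg:inputs}
In the setting of \S\ref{ss:setting}, place $P$ at height $\frac12$ in the first slab, with tubular neighbourhood $T$ in that slab. Identifying $M_n$ with $M$ by reparametrising a collar, we recover the objects of the introduction, together with their stabilisation maps, as follows.
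\begin{itemize}
\item[(i)] For $Q=T$ and $\Lambda=H$, the group $\Gamma_n$ is the group $\Sigma_H\Diff(M,nT)$ of \cite[\S3]{Pal18b}. For any $H$, its homology is naturally that of $\Diff^{\partial T}_H(\mathbf M_n)$, by \cite[\S8.4]{Pal18b}.
\item[(ii)] Let $Q=T$, and let $\Lambda=\Diff_H(N)$ be the group of diffeomorphisms of $N$ that preserve $T$ and act on it through $H$. Then $\Gamma_n=\Sigma_H\Diff(M\,\sharp_{nP}\,nN)$: cut a symmetric diffeomorphism along the necks, and extend the pieces linearly over the disc bundles. This is the pullback square of \cite[Remark 3.3]{Pal18b}, and it uses none of (a)--(c).
\item[(iii)] For $Q=P$ and $\Lambda=G$ open in $\Diff(P)$, the projection $C_n\to C_{nP}(M;G)$ is a weak equivalence, because the quotient of the embedding space by $G\wr\Sigma_n$ is a principal bundle \cite[\S4]{Pal21}.
\end{itemize}
\end{eg}

\section{Homological stability for symmetric diffeomorphism groups}\label{s:hs}

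An input is \emph{interchangeable} if $\Gamma_n\to\Sigma_n$ is surjective for all $n$. It is \emph{displaceable} if, after an isotopy of $\tau$ in the first slab, the projection of $\tau(Q)$ to $\partial M$ can be moved off itself by an ambient isotopy of $\partial M$. Recall that $Q$ has \emph{handle dimension at most $p$} if it can be built from handles of index at most $p$.

\begin{thm}\label{tgeneral}
Consider an interchangeable input in which $Q$ has handle dimension at most $p\leq m-3$, and define $d$ and $\delta$ by \eqref{eq:d}. Then each of the maps
\[
\Gamma_n\to\Gamma_{n+1},\qquad\pi_0\Gamma_n\to\pi_0\Gamma_{n+1},\qquad C_n\to C_{n+1},\qquad\pi_1C_n\to\pi_1C_{n+1}
\]
is split-injective on homology, an isomorphism on $H_q(-;\bZ)$ for $q\leq n/\delta$, and an isomorphism on $H_q(-;\bZ[\frac12])$ for $q\leq n/d$.
\end{thm}

\begin{lem}\label{l:swap}
A displaceable input is interchangeable. More precisely, the transposition $\sigma=(k\ \,k{+}1)$ lifts to an element $(\varphi,\sigma)\in\Gamma_n$ with $\varphi$ supported in $\partial M\times(k-1,k+1)$.
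\end{lem}
\begin{proof}
By isotopy extension it is enough to find a path of embeddings in $\partial M\times(k-1,k+1)$ from $\tau_k\sqcup\tau_{k+1}$ to $\tau_{k+1}\sqcup\tau_k$. For this we are free to change $\tau$ by an isotopy, so let $h_t$ displace its projection. Apply $h_t\times\mathrm{id}$ to the $k$th copy, which stays in its slab. The two copies now have disjoint projections, so we can translate them by $+1$ and $-1$ past each other. Finally, undo $h_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}, Corollary \ref{csing} and Theorem \ref{tsub}]
Both $P$ and the disc bundle $T$ have handle dimension at most $\dim P$. If $P$ is displaceable, then so are the inputs of Example \ref{eg:inputs}, since $T$ may be shrunk towards $P$. Now apply Theorem \ref{tgeneral} to those inputs.
\end{proof}

\section{Split systems of spaces}\label{s:systems}

Let $\FI$ be the category of finite sets and injections. For a contravariant functor on $\FI$, we write $x\mapsto x|_A$ for the map induced by an inclusion $A\subseteq S$. We put $S_+=S\sqcup\{*\}$, and we identify this with $S\cup\{b\}$ for any $b\notin S$.

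\begin{defn}
A \emph{split system} is a functor $S\mapsto X_S$ from $\FI^{\mathrm{op}}$ to non-empty path-connected spaces, together with a natural transformation $s\colon X_S\to X_{S_+}$, such that
\[
\theta\colon X_S\longrightarrow X_S,\qquad\theta(x)=s(x)|_S,
\]
is a weak equivalence for every $S$. We write $X_n=X_{\ul n}$ and $\bar X_n=(X_n)_{h\Sigma_n}$, and we let $\bar s\colon\bar X_n\to\bar X_{n+1}$ be the map induced by $s$.
\end{defn}

We do not ask $s\circ s$ to be symmetric in the two new elements, even up to homotopy. So we do not assume the $\FI\sharp$-structure used in \cite{Gue25,Bur26}.

\begin{defn}
For a functor $V$ from $\FI^{\mathrm{op}}$ to abelian groups, the \emph{Brunnian subgroups} are
\[
\Br_SV=\bigcap_{i\in S}\ker(V_S\to V_{S\sm\{i\}}),\qquad\Br_rV=\Br_{\ul r}V,
\]
with $\Br_\varnothing V=V_\varnothing$. The same formula defines $\Br_r\pi_jX$ for $j\geq1$, once a basepoint of $X_r$ is chosen. Whether this group is trivial does not depend on the choice.
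\end{defn}

\begin{athm}\label{tcriterion}
Let $X$ be a split system and $d\geq1$ an integer. Suppose that $\Br_r\pi_jX$ is trivial whenever $j\geq1$ and $r>dj$. Then:
\begin{itemize}
\item[\textup{(i)}] $\Br_rH_q(X)=0$ whenever $r>dq$, with any constant coefficients;
\item[\textup{(ii)}] $\bar s\colon\bar X_n\to\bar X_{n+1}$ is split-injective on homology, an isomorphism on $H_q(-;\bZ)$ for $q\leq n/\max(2,d)$, and an isomorphism on $H_q(-;\bZ[\frac12])$ for $q\leq n/d$;
\item[\textup{(iii)}] statement \textup{(ii)} also holds for the homomorphism $\pi_1\bar X_n\to\pi_1\bar X_{n+1}$.
\end{itemize}
\end{athm}

Both the proof of this theorem and its application rest on a description of Brunnian subgroups by cubes. For disjoint finite sets $A$ and $B$, let $X^{A,B}$ be the cube $U\mapsto X_{A\sqcup U}$, indexed by the subsets $U\subseteq B$. Its initial vertex is $X_{A\sqcup B}$ and its final vertex is $X_A$. As in \cite{Goo92}, it is \emph{$k$-cartesian} if the map
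\[
X_{A\sqcup B}\longrightarrow L^{A,B}=\holim_{U\subsetneq B}X_{A\sqcup U}
\]
is $k$-connected. The homotopy fibre of this map over the image of a basepoint of $X_{A\sqcup B}$ is the \emph{total fibre} $\tfib X^{A,B}$. Dually, a cube is \emph{$k$-cocartesian} if the map to its final vertex from the homotopy colimit of the other vertices is $k$-connected. The mapping cone of that map is the \emph{total cofibre}.

\begin{lem}\label{l:tfib}
For any split system, the spaces $L^{A,B}$ and $\tfib X^{A,B}$ are path-connected. For each $j\geq1$, the map $\pi_j\tfib X^{A,B}\to\pi_jX_{A\sqcup B}$ is injective, with image
\[
\bigcap_{b\in B}\ker(\pi_jX_{A\sqcup B}\to\pi_jX_{(A\sqcup B)\sm\{b\}}).
\]
In particular, $\pi_j\tfib X^{\varnothing,\ul r}\cong\Br_r\pi_jX$.
\end{lem}
\begin{proof}
We use induction on $|B|$, for all $A$ at once. If $B=\varnothing$, then $L^{A,B}$ is a point and the total fibre is $X_A$. Otherwise write $B=B'\sqcup\{b\}$ and $A'=A\sqcup\{b\}$, and view $X^{A,B}$ as a map of cubes $X^{A',B'}\to X^{A,B'}$. Then $L^{A,B}$ is the homotopy pullback of
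\[
L^{A',B'}\longrightarrow L^{A,B'}\longleftarrow X_{A\sqcup B'}.
\]
By induction, the left-hand space and all homotopy fibres of the right-hand map are path-connected. Hence so is $L^{A,B}$.

There is also a fibre sequence
\[
\tfib X^{A,B}\longrightarrow\tfib X^{A',B'}\xrightarrow{\ f\ }\tfib X^{A,B'}.
\]
Since $X_{A\sqcup B}$ is path-connected, we may take its basepoint to be $s(x)$ for some $x\in X_{A\sqcup B'}$. By naturality, $s$ is a map of cubes $X^{A,B'}\to X^{A',B'}$, and its composite with the restriction map is the objectwise weak equivalence $\theta$. Taking total fibres at $x$, $s(x)$ and $\theta(x)$ shows that $f$ is surjective on all homotopy groups. The source of $f$ is path-connected by induction, so surjectivity on $\pi_1$ makes $\tfib X^{A,B}$ path-connected. Surjectivity on $\pi_{j+1}$ identifies $\pi_j\tfib X^{A,B}$ with the kernel of $\pi_j(f)$. By the inductive description of the source and target of $\pi_j(f)$, this kernel is the stated intersection.
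\end{proof}

\section{Proof of stability for symmetric diffeomorphism groups}\label{s:proof}

In this section we deduce Theorem \ref{tgeneral} from Theorem \ref{tcriterion}. Fix an interchangeable input. No dimension hypothesis is needed until \S\ref{ss:disjunction}.

\subsection{Two split systems}\label{ss:two}

Extend the vector field $\partial/\partial t$ from $\partial M\times[0,\infty)$ to $M_\infty$, damping it to zero in a closed inner collar of $M$ by a function of the collar coordinate. Its flow $\psi_t$ satisfies $\psi_t(M)=M_t$ for $t\geq0$. Put $\cD=\Diff_\partial(M)$, and extend its elements to $M_\infty$ by the identity. Then
\[
\epsilon_t(\varphi)=\psi_{-t}\circ\varphi\circ\psi_t\qquad(t\geq0)
\]
is a continuous family of endomorphisms of $\cD$, starting at the identity.

Let $E_S=\Emb(S\times Q,\mathring M)$ and $f_n=\psi_{-n}\circ\Phi_n\in E_{\ul n}$. The group $K_n=\cD\times(\Lambda\wr\Sigma_n)$ acts on $E_{\ul n}$ by $(\varphi,g)f=\varphi\circ f\circ\rho(g)^{-1}$. Conjugation by $\psi_{-n}$ identifies $\Gamma_n$ with the stabiliser of $f_n$. Under this identification, stabilisation is the restriction of the homomorphism $K_n\to K_{n+1}$ given by $\epsilon_1$ and the standard inclusion.

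By the theorem of Palais and Cerf \cite{Pal60,Cer61}, for each $f\in E_S$ the map $\cD\to E_S$, $\varphi\mapsto\varphi\circ f$, has a continuous section near $f$. So the $\cD$-orbits are open, and are therefore unions of path-components. For $\varphi\in\cD$, the path $\epsilon_t(\varphi)\circ f_n$ with $0\leq t\leq n$ runs from $\varphi\circ f_n$ to $f_n$. Hence $\cD f_n$ is exactly the path-component of $f_n$.

Let $O_{\ul n}=K_nf_n$. Since this is $\Sigma_n$-invariant, it determines a union of path-components $O_S\subseteq E_S$ for each finite set $S$. Interchangeability says that $O_{\ul n}=(\cD\times\Lambda^n)f_n$, so $\Lambda^S$ acts transitively on $\pi_0O_S$. Forgetting the last copy of $Q$ sends $f_{n+1}$ to $\psi_{-1}\circ f_n$, which is isotopic to $f_n$. By equivariance it sends $O_{\ul{n+1}}$ into $O_{\ul n}$, so $S\mapsto O_S$ is a functor on $\FI^{\mathrm{op}}$. The natural map
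\[
s\colon E_S\longrightarrow E_{S_+},\qquad s(f)=\psi_{-1}\circ(f\sqcup\tau),
\]
sends $f_n$ to $f_{n+1}$ and is equivariant for $K_n\to K_{n+1}$. It therefore sends $O_S$ into $O_{S_+}$.

\begin{construction}\label{c:system}
Let $J$ be either $\cD$ or its trivial subgroup, and put
\[
X_S=\bigl(EJ\times(E\Lambda)^S\bigr)\times_{J\times\Lambda^S}O_S.
\]
Define $s\colon X_S\to X_{S_+}$ by using $s$ on $O_S$, the map induced by $\epsilon_1$ on $EJ$, and a fixed point of $E\Lambda$ as the new coordinate.
\end{construction}

\begin{lem}\label{l:model}
This is a split system. The map $\bar s\colon\bar X_n\to\bar X_{n+1}$ is a model for $B\Gamma_n\to B\Gamma_{n+1}$ if $J=\cD$, and for $C_n\to C_{n+1}$ if $J=1$.
\end{lem}
\begin{proof}
The space $X_S$ is path-connected because $\Lambda^S$ is transitive on $\pi_0O_S$. The map $\theta$ is a self-map of the bundle $O_S\to X_S\to BJ\times(B\Lambda)^S$. It is given by $\psi_{-1}\circ-$ on the fibre and by $B\epsilon_1\times\mathrm{id}$ on the base. Both are weak equivalences, and hence so is $\theta$.

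The space $\mathcal E_n=EJ\times(E\Lambda)^n\times E\Sigma_n$ is a contractible principal $J\times(\Lambda\wr\Sigma_n)$-space, and $\bar X_n$ is the associated Borel construction on $O_{\ul n}$. For $J=1$ this is $C_n$, via $\psi_n$. For $J=\cD$, the local sections above show that $K_n\to O_{\ul n}$ is a principal $\Gamma_n$-bundle, so $\bar X_n=\mathcal E_n/\Gamma_n$ is a classifying space for $\Gamma_n$. The map $\bar s$ comes from a map $\mathcal E_n\to\mathcal E_{n+1}$ that is equivariant for $\Gamma_n\to\Gamma_{n+1}$, so it models stabilisation.
\end{proof}

\subsection{Brunnian homotopy groups}\label{ss:disjunction}

We use the following case of the multiple disjunction theorem.

\begin{thm}[{\cite[Theorem B]{GK15}}]\label{tGK}
If $Q$ is compact, of handle dimension at most $p\leq m-3$, and $r\geq2$, then the cube $U\mapsto\Emb(U\times Q,\mathring M)$, for $U\subseteq\ul r$, is $(3-m+r(m-p-2))$-cartesian.
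\end{thm}

\begin{prop}\label{p:brunnian}
Under the hypotheses of Theorem \ref{tgeneral}, both systems of Construction \ref{c:system} have trivial $\Br_r\pi_jX$ for $j\geq1$ and $r>dj$.
\end{prop}
\begin{proof}
Note that $r\geq2$. By Lemma \ref{l:tfib} we must show that $\pi_j\tfib X^{\varnothing,\ul r}$ is trivial. Consider the fibre sequence of cubes
\[
O_U\longrightarrow X_U\longrightarrow BJ\times(B\Lambda)^U\qquad(U\subseteq\ul r).
\]
The right-hand cube is a product of $r+1$ cubes, each of which is constant in at least one direction, so its total fibre is contractible. The other two total fibres are thus weakly equivalent. Moreover $\Omega O_U=\Omega E_U$, and loop spaces commute with total fibres. So $\Br_r\pi_jX$ is $\pi_j$ of the total fibre of $U\mapsto E_U$. By Theorem \ref{tGK}, it is trivial if $j\leq2-m+rc$.

The definition of $d$ gives $(d+1)c\geq m-1$. As $r\geq dj+1$, we obtain
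\[
rc\geq(d+1)c+(j-1)dc\geq(m-1)+(j-1),
\]
which is the required inequality.
\end{proof}

Theorem \ref{tgeneral} now follows from Theorem \ref{tcriterion}, Lemma \ref{l:model} and Proposition \ref{p:brunnian}, since $\pi_1B\Gamma_n=\pi_0\Gamma_n$.

\section{Stability for split systems}\label{s:criterion}

We now prove Theorem \ref{tcriterion}. Fix a split system $X$. Until \S\ref{ss:range}, homology may have any constant coefficients.

\subsection{A filtration}

Let $V_S=H_q(X_S)$. Then $\theta$ induces a natural automorphism of $V$, and the natural map $s'=s_*\theta_*^{-1}\colon V_S\to V_{S_+}$ satisfies
\begin{equation}\label{eq:sprime}
(s'v)|_A=v|_A,\qquad(s'v)|_{A_+}=s'(v|_A)\qquad\text{for }A\subseteq S.
\end{equation}
Let $V_S^k$ consist of those $v\in V_S$ with $v|_A=0$ for all $A\subseteq S$ with $|A|<k$. This is a decreasing filtration by subfunctors, with $V^0_S=V_S$ and $V_S^{|S|+1}=0$. The next lemma takes the place of the direct sum decompositions in \cite[Theorem 4.1.5]{CEF15} and \cite{Pal18a}.

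\begin{lem}\label{l:graded}
Restriction gives an isomorphism, natural in $S$,
\[
V_S^k/V_S^{k+1}\cong\bigoplus_{A\subseteq S,\ |A|=k}\Br_AV,
\]
where restriction to a subset of $S$ acts on the right by projection. The map $s'$ preserves the filtration, and it acts on the right by the inclusion of summands.
\end{lem}
\begin{proof}
For $v\in V_S^k$ and $|A|=k$, the element $v|_A$ is Brunnian. The kernel of $v\mapsto(v|_A)_A$ is $V_S^{k+1}$, so we have a natural injection. If $v\in V_S^k$, then by \eqref{eq:sprime} the element $s'v$ has the same restrictions as $v$ to subsets of $S$, and it restricts to zero on each subset of size at most $k$ that contains $*$. This proves the claim about $s'$. Starting from an element of $\Br_AV=V_A^k$, and applying $s'$ once for each element of $S\sm A$, we see that the summand $\Br_AV$ is in the image.
\end{proof}

\subsection{From homotopy to homology}

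\begin{lem}\label{l:cofibre}
The reduced homology of the total cofibre of $X^{\varnothing,\ul r}$ in degree $q+r$ is $\Br_rH_q(X)$.
\end{lem}
\begin{proof}
This homology is computed by the total complex of the cube of singular chain complexes, with the $q$-chains of $X_U$ in degree $q+|U|$. Filtering by $|U|$ gives a spectral sequence whose $E^1$ page has as its $q$th row the complex
\[
V_{\ul r}\longrightarrow\bigoplus_{|U|=r-1}V_U\longrightarrow\cdots\longrightarrow V_\varnothing,\qquad V=H_q(X),
\]
whose differentials are signed sums of restrictions. Filter this row by the $V^k$. By Lemma \ref{l:graded}, the associated graded complex is a direct sum over $A\subseteq\ul r$. The summand for $A$ is the complex of the constant cube with value $\Br_AV$, indexed by the sets $U$ with $A\subseteq U\subseteq\ul r$. This is acyclic unless $A=\ul r$. So the row has homology only at its left end, where it is $\Br_rV$, and the spectral sequence collapses.
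\end{proof}

\begin{thm}[{\cite[Theorem 2.6]{Goo92}}]\label{tBM}
Let $r\geq1$ and $k_1\leq\cdots\leq k_r$. Suppose that, in an $r$-cube of spaces, each $i$-dimensional face containing the final vertex is $k_i$-cartesian, for $1\leq i\leq r$. Then the cube is $k$-cocartesian, where $k$ is the minimum of $r-1+k_{r_1}+\cdots+k_{r_l}$ over all partitions $r=r_1+\cdots+r_l$ into positive integers.
\end{thm}

\begin{proof}[Proof of Theorem \ref{tcriterion}\textup{(i)}]
The $i$-dimensional faces of $X^{\varnothing,\ul r}$ containing the final vertex are isomorphic to $X^{\varnothing,\ul i}$. By Lemma \ref{l:tfib}, both $L^{\varnothing,\ul i}$ and the total fibre of this cube are path-connected. By the same lemma and the hypothesis, the total fibre has trivial $\pi_j$ for $1\leq j<i/d$. The face is therefore $\lceil i/d\rceil$-cartesian. As $\sum_\alpha\lceil r_\alpha/d\rceil\geq\lceil r/d\rceil$, Theorem \ref{tBM} shows that $X^{\varnothing,\ul r}$ is $(r-1+\lceil r/d\rceil)$-cocartesian. If $r>dq$, then $q+r\leq r-1+\lceil r/d\rceil$, and Lemma \ref{l:cofibre} gives $\Br_rH_q(X)=0$.
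\end{proof}

\subsection{Split-injectivity}

We use the transfer argument of Dold \cite{Dol62}. We spell it out because of the map $\theta$, and because the second part of the lemma is needed in \S\ref{s:sharp}. For $0\leq k\leq n$, let $\bar X_{k,n}\to\bar X_n$ be the finite covering whose fibre is the set of $k$-element subsets $A\subseteq\ul n$. Its total space is equivalent to $(X_n)_{h(\Sigma_k\times\Sigma_{n-k})}$, and restriction to $A$ gives a map $\bar X_{k,n}\to\bar X_k$.

\begin{lem}\label{l:dold}
The map $\bar s_*\colon H_q(\bar X_{n-1})\to H_q(\bar X_n)$ is split-injective. Its image meets the image of $\Br_nH_q(X)\to H_q(\bar X_n)$ only in zero.
\end{lem}
\begin{proof}
Let $t_{k,n}\colon H_q(\bar X_n)\to H_q(\bar X_{k,n})\to H_q(\bar X_k)$ be the transfer followed by restriction, so that $t_{n,n}=\mathrm{id}$, and put $t_{-1,n}=0$. The pullback of $\bar X_{k,n}$ along $\bar s$ splits into two parts, according to whether $n\notin A$ or $n\in A$. These are $\bar X_{k,n-1}$ and $\bar X_{k-1,n-1}$, and naturality of $s$ gives
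\[
t_{k,n}\,\bar s_*=t_{k,n-1}\,\bar\theta_*+\bar s_*\,t_{k-1,n-1}\qquad(k<n),
\]
where $\bar\theta$ is the self-equivalence of $\bar X_{n-1}$ induced by $\theta$. Let $A_k=\coker(H_q(\bar X_{k-1})\to H_q(\bar X_k))$, with $A_0=H_q(\bar X_0)$. The maps $t_{k,n}$ induce homomorphisms
\[
t_{\leq n}\colon H_q(\bar X_n)\to\bigoplus_{k\leq n}A_k,\qquad t_{<n}\colon H_q(\bar X_n)\to\bigoplus_{k<n}A_k,
\]
and the formula says that $t_{<n}\bar s_*=t_{\leq n-1}\bar\theta_*$. The map $t_{\leq0}$ is the identity. If $t_{\leq n-1}$ is an isomorphism, then so is $t_{<n}\bar s_*$. Hence $\bar s_*$ is split-injective, with complement $\ker t_{<n}$, and $t_{\leq n}$ is an isomorphism. By induction this holds for all $n$.

If $y$ is the image of $v\in H_q(X_n)$, then $t_{k,n}(y)$ is the sum of the images of the classes $v|_A$ with $|A|=k$. For Brunnian $v$ this shows that $y\in\ker t_{<n}$.
\end{proof}

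\subsection{The stable range}\label{ss:range}

Let $(\Bbbk,\kappa)$ be either $(\bZ,2)$ or $(\bZ[\frac12],1)$. We use the fact that
\begin{equation}\label{eq:nakaoka}
H_a(\Sigma_{l+1},\Sigma_l;\Bbbk)=0\qquad\text{for }\kappa a\leq l.
\end{equation}
For $\bZ$ this is Nakaoka's theorem \cite{Nak60}. For $\bZ[\frac12]$ it is \cite[Theorem 1.4]{KM15}, applied to configurations in Euclidean spaces of large dimension.

\begin{lem}\label{l:twisted}
Let $V=H_b(X;\Bbbk)$, and suppose that $\Br_kV=0$ for $k>e$. Then the map
\[
H_a(\Sigma_n;V_{\ul n})\longrightarrow H_a(\Sigma_{n+1};V_{\ul{n+1}})
\]
induced by $s$ is surjective if $\kappa a+e\leq n$, and injective if $\kappa(a+1)+e\leq n$.
\end{lem}
\begin{proof}
We may assume that $n\geq e$. We may also replace $s_*$ by $s'$, since they differ by an equivariant automorphism of $V_{\ul n}$. We must show that the relative homology groups of the map vanish in degrees $a$ with $\kappa a\leq n-e$. By long exact sequences it suffices to do this for each quotient $V^k/V^{k+1}$. By Lemma \ref{l:graded} this quotient is zero for $k>e$. For $k\leq e$ its value on $\ul n$ is induced from the $(\Sigma_k\times\Sigma_{n-k})$-module $\Br_kV$, on which $\Sigma_{n-k}$ acts trivially. By Shapiro's lemma and the description of $s'$, the relative groups are
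\[
H_a(\Sigma_k\times\Sigma_{n+1-k},\,\Sigma_k\times\Sigma_{n-k};\,\Br_kV).
\]
These vanish for $\kappa a\leq n-k$, by \eqref{eq:nakaoka} and the K\"unneth theorem over $\Bbbk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcriterion}\textup{(ii)} and \textup{(iii)}]
Put $q_0=\lfloor n/\max(\kappa,d)\rfloor$. The map $\bar s$ induces a map from the spectral sequence
\[
E^2_{a,b}=H_a(\Sigma_n;H_b(X_n;\Bbbk))\Longrightarrow H_{a+b}(\bar X_n;\Bbbk)
\]
to the one for $n+1$. By part (i), Lemma \ref{l:twisted} applies to the $b$th row with $e=db$. If $a+b\leq q_0$ then $\kappa a+db\leq n$, and if $a+b<q_0$ then $\kappa(a+1)+db\leq n$. So the map of $E^2$ pages is surjective in total degrees at most $q_0$, and injective in total degrees less than $q_0$. This pair of properties passes from each page to the next, and then to the abutment. Thus $\bar s_*$ is surjective up to degree $q_0$. Together with Lemma \ref{l:dold}, this proves (ii).

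For (iii), let $X'_S$ be the classifying space of the fundamental groupoid of $X_S$. This is again a split system. It has the same fundamental groups as $X$ and no higher homotopy groups, so it satisfies the hypothesis of the theorem. The natural maps $X_S\leftarrow|\mathrm{Sing}\,X_S|\to X'_S$ identify $\bar X'_n$ with $B\pi_1\bar X_n$, compatibly with $\bar s$. Now apply (ii) to $X'$.
\end{proof}

\section{Sharpness of the stable range}\label{s:sharp}

In this section we prove Theorem \ref{tsharp}. We construct a map from the torus $(S^1)^q$ to $B\Gamma_{\delta q}$ whose fundamental class does not come from $B\Gamma_{\delta q-1}$, even after reduction modulo $2$.

\subsection{The case \texorpdfstring{$\delta=2$}{delta=2}}

Take any displaceable input. Lemma \ref{l:swap} lifts the transpositions $(1\ 2),\ldots,(2q{-}1\ \,2q)$ to commuting elements of $\Gamma_{2q}$, and these define a map $(S^1)^q\to B\Gamma_{2q}$. By \cite{Nak61}, the algebra $\bigoplus_nH_*(\Sigma_n;\bF_2)$ is polynomial, on a set of generators that includes the non-zero classes $x_0\in H_0(\Sigma_1;\bF_2)$ and $x_1\in H_1(\Sigma_2;\bF_2)$. The fundamental class of our torus maps to $x_1^q$, whereas classes from $\Gamma_{2q-1}$ map to multiples of $x_0$. This proves Theorem \ref{tsharp} when $\delta=2$.

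\subsection{The variation of a disc}

The following elementary invariant is used both here and in \S\ref{s:failure}. Let $\Delta\colon D^k\to Y$ be a map with $k\geq2$, let $\partial\Delta$ be its restriction to $\partial D^k$, and let $y_0$ be the image of a basepoint of $\partial D^k$. Extensions of $\partial\Delta$ over $D^k$, up to homotopy relative to the boundary, form a torsor under $\pi_k(Y,y_0)$. A homeomorphism $\varphi$ of $Y$ with $\varphi\circ\partial\Delta=\partial\Delta$ therefore has a \emph{variation}
\[
\var(\varphi)=[\varphi\circ\Delta]-[\Delta]\in\pi_k(Y,y_0).
\]
Similarly, a loop of based maps $\partial D^k\to Y$, starting and ending at $\partial\Delta$, differs from the constant loop by an element of $\pi_k(Y,y_0)$. We call this element its \emph{trace}, orienting $\partial D^k\times[0,1]$ as an outer collar of $D^k$.

\begin{lem}\label{l:var}
We have $\var(\varphi\varphi')=\var(\varphi)+\varphi_*\var(\varphi')$. If $\varphi_t$ is an isotopy of $Y$ from the identity to $\varphi$ that fixes $y_0$, then $\var(\varphi)$ is the trace of the loop $\varphi_t\circ\partial\Delta$.
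\end{lem}
\begin{proof}
For the first statement, add and subtract $[\varphi\circ\Delta]$. For the second, the homotopy $\varphi_t\circ\Delta$ shows that $\varphi\circ\Delta$ is homotopic, relative to the boundary, to $\Delta$ with the loop attached as an outer collar.
\end{proof}

\subsection{A Brunnian motion}

For the rest of this section let $\delta=d\geq3$ and $M=D^m$. Put $a=(d-1)c$. Since $dc\leq m-2=p+c$, we have $2\leq a\leq p$.

\begin{construction}
In a chart $\bR^{m-1}\subset\partial M$, choose round spheres $Z_1,\ldots,Z_d$ in disjoint balls, where $Z_d$ has dimension $a$ and the others have dimension $p$. Let $Z$ be their union. The sphere $Z_d$ has a thin tubular neighbourhood $Z_d\times D^{m-1-a}$ in $\bR^{m-1}$. Choose a small sphere $S^{p-a}\subset D^{m-1-a}$ passing through the origin, and set
\[
P=Z_1\sqcup\cdots\sqcup Z_{d-1}\sqcup(Z_d\times S^{p-a}).
\]
After placing $P$ in the first slab, we may assume that $Z\subset P\subset T\subset R$, where $R=R_1\sqcup\cdots\sqcup R_d$ is a closed tubular neighbourhood of $Z$ in $\bR^{m-1}\times(0,1)$. We use the input with $Q=T$ and $\Lambda=1$, and we let $X$ be its split system for $J=\cD$, so that $\bar X_n=B\Gamma_n$. We identify $M_n$ with $M$ by $\psi_{-n}$.
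\end{construction}

Write $Z_i^k\subset R_i^k$ for the translates of $Z_i\subset R_i$ into the $k$th slab. We call $Z_1^1\sqcup\cdots\sqcup Z_d^d$ the \emph{diagonal link}. Its first $d-1$ components form a trivial link in the disc $M_d$, so
\[
Y=M_d\sm(Z_1^1\cup\cdots\cup Z_{d-1}^{d-1})\ \simeq\ \bigvee_{i=1}^{d-1}(S^{c+1}\vee S^{m-1}).
\]
This space is simply-connected, and the spheres $S^{c+1}$ are the meridians. Since $a+1\leq m-2$, the inclusion of the wedge of the meridians is an isomorphism on $\pi_{a+1}$. Choose a basic Whitehead product $\omega$ in which each meridian occurs exactly once. It has degree $(d-1)c+1=a+1$, and by Hilton's theorem \cite{Hil55} it generates an infinite cyclic direct summand of $\pi_{a+1}Y$. Let $\Delta\colon D^{a+1}\to Y$ be the flat disc bounded by $Z^d_d$.

\begin{lem}\label{l:loop}
Let $W=\bR^{m-1}\times(0,d)$. There is a loop $\gamma$ in $\Emb(dR,W)$, based at the standard embedding and moving only $R^d_d$, such that:
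\begin{itemize}
\item[\textup{(i)}] for each $i\leq d$, it becomes null-homotopic when $R_i^i$ is forgotten;
\item[\textup{(ii)}] its restriction to $Z_d^d$ fixes a basepoint and has trace $\pm\omega\in\pi_{a+1}Y$.
\end{itemize}
\end{lem}
\begin{proof}
The statement is unaffected by an ambient isotopy of $W$, and the spheres $Z_i^k$ form a trivial link. We may therefore put them in the following position. Identify $W$ with $\bR^{p+1}\times\bR^{c+1}$. Polar coordinates on the first factor give an open subset $S^p\times B$, where $B=(0,2)\times\mathring D^{c+1}\subset\bR^{c+2}$. Choose distinct points $z_1,\ldots,z_d\in\{1\}\times\mathring D^{c+1}$, and take
\[
Z_i^i=S^p\times\{z_i\}\quad(i<d),\qquad Z_d^d=S^a\times\{z_d\},
\]
with all other components far away. These spheres bound disjoint parallel flat discs, so this is indeed a trivial link.

The space $B^\circ=B\sm\{z_1,\ldots,z_{d-1}\}$ is equivalent to a wedge of $(c+1)$-spheres, which become the meridians under the inclusion of a fibre $\{x\}\times B^\circ\subset Y$. Choose a smooth map $g\colon S^a\times[0,1]\to B^\circ$ that equals $z_d$ outside a small interior disc, and that represents the Whitehead product $\omega$ on that disc. Let $\pi$ be a smooth retraction onto $S^a$ of a neighbourhood of it in $S^p$. On a neighbourhood of $Z_d^d$, define
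\[
\gamma_t(x,y)=\bigl(x,\ y+g(\pi(x),t)-z_d\bigr).
\]
This is a loop of embeddings, since it translates each fibre. On $Z_d^d$ it differs from the constant loop by the class $(0,\omega)\in\pi_{a+1}(S^p\times B^\circ)$, up to sign, and it fixes all points outside the projection of the small disc. This gives (ii).

Forgetting $R_d^d$ leaves a constant loop. For $i<d$, the product $\omega$ vanishes in $B^\circ\cup\{z_i\}$, because one of its entries does. Inserting a smooth null-homotopy of $g$ into the formula above gives a null-homotopy of $\gamma$ in which $Z^d_d$ avoids all the other spheres except $Z_i^i$. By compactness, the loop and these finitely many null-homotopies keep the relevant neighbourhoods disjoint, provided that these are thin enough. We arrange this by conjugating with a path that shrinks $dR$ towards $dZ$. This gives (i).
\end{proof}

By restriction to $dT$, we regard $\gamma$ as a loop in $X_d$, and hence also in $\bar X_d$.

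\begin{lem}\label{l:class}
There is a class $u\in H^1(\bar X_d;\bF_2)$ with $u(\gamma)=1$.
\end{lem}
\begin{proof}
Let $\cG\leq\Diff_\partial(M_d)$ be the subgroup fixing the diagonal link pointwise. Its elements preserve the orientation of $M_d$, hence the normal orientations of the link, and hence the homotopy classes of the meridians. So $\cG$ acts trivially on $\pi_{a+1}Y$, and by Lemma \ref{l:var} the variation of $\Delta$ is a homomorphism $\pi_0\cG\to\pi_{a+1}Y$. Composing it with a homomorphism to $\bF_2$ that sends $\omega$ to $1$, we obtain $\mu\in H^1(B\cG;\bF_2)$.

As in Lemma \ref{l:model}, the space $B\cG$ is the component of the diagonal link in $\Emb(Z,\mathring M)_{h\cD}$. A loop of embeddings corresponds, up to inversion, to the endpoint of an ambient isotopy extending it. Restriction to the diagonal link defines a map $X_d\to B\cG$; let $v\in H^1(X_d;\bF_2)$ be the pullback of $\mu$. Lemmas \ref{l:var} and \ref{l:loop}(ii) give $v(\gamma)=1$.

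If $\sigma\in\Sigma_d$ is not the identity, then the image of the permuted loop $\sigma\gamma$ in $B\cG$ is the restriction of $\gamma$ to $\bigsqcup_iZ_i^{\sigma(i)}$. This link omits some $Z_i^i$, so $v(\sigma\gamma)=0$ by Lemma \ref{l:loop}(i). Let $u$ be the transfer of $v$ to $\bar X_d$. Its pullback to $X_d$ is $\sum_\sigma\sigma^*v$, so $u(\gamma)=1$.
\end{proof}

\subsection{The case \texorpdfstring{$\delta\geq3$}{delta at least 3}}

\begin{proof}[End of the proof of Theorem \ref{tsharp}]
Let $n=dq$, and divide $\ul n$ into $q$ consecutive blocks of size $d$. Running a translate of $\gamma$ independently in each block defines a map $\beta\colon(S^1)^q\to X_n$. Let $A\subseteq\ul n$. If a block is not contained in $A$, then by Lemma \ref{l:loop}(i) the restriction to $A$ of the corresponding loop can be contracted within the slabs of that block. So $\beta|_A\colon(S^1)^q\to X_A$ factors, up to homotopy, through the product of those circles whose blocks lie in $A$. In particular, $\beta_*[(S^1)^q]$ lies in $\Br_nH_q(X;\bF_2)$.

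We claim that its image $y\in H_q(\bar X_n;\bF_2)$ is non-zero. Let $\lambda$ be the real line bundle on $\bar X_d$ with $w_1(\lambda)=u$. Pull it back to $\bar X_{d,n}$, and take the direct sum over the fibres of the finite covering $\bar X_{d,n}\to\bar X_n$. We obtain a vector bundle $\xi$ on $\bar X_n$. Its pullback to $X_n$ is $\bigoplus_{|A|=d}\lambda_A$, where $\lambda_A$ is pulled back along $X_n\to X_A\to\bar X_d$. If $A$ is not a block, then $\beta|_A$ is null-homotopic and $\beta^*\lambda_A$ is trivial. If $A$ is the $l$th block, then $w_1(\beta^*\lambda_A)$ is the $l$th standard generator $e_l\in H^1((S^1)^q;\bF_2)$, by Lemma \ref{l:class}. Thus $w_q(\xi)$ pulls back to $e_1\cdots e_q$, and $\langle w_q(\xi),y\rangle=1$.

By Lemma \ref{l:dold}, the class $y$ does not come from $\bar X_{n-1}$. Hence neither does the integral fundamental class of the torus. This proves the theorem for $\Lambda=1$. Finally, let $H=1$ and let $N$ be arbitrary. The group $\Lambda=\Diff_H(N)$ acts trivially on $T$, so the groups $\Gamma_n$ just considered are retracts of the groups $\Sigma_H\Diff(M\,\sharp_{nP}\,nN)$, compatibly with stabilisation. A retract of a surjection is a surjection, so \eqref{eq:stab} is not surjective either.
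\end{proof}

\section{Necessity of the hypotheses}\label{s:failure}

\subsection{Codimension two}

In codimension two the complement of $n$ spheres has free fundamental group, and some words in a free group need all of its generators. Let $F_n$ be free on $t_1,\ldots,t_n$, where $n\geq1$, and let $\mathcal O_n$ be the set of $\mathrm{Aut}(F_n)$-orbits in $F_n$ that do not meet $F_{n-1}$.

\begin{lem}\label{l:words}
The set $\mathcal O_n$ is infinite.
\end{lem}
\begin{proof}
For odd $k>0$ let $w_k=(t_1^2\cdots t_n^2)^k$. These elements lie in distinct orbits, since the image of $w_k$ in $\bZ^n$ has divisibility $2k$. Let $I$ be the augmentation ideal of $\bF_2[F_n]$ and let $U=I/I^2$, with basis $u_i=t_i-1$. Multiplication gives an isomorphism $U\otimes U\cong I^2/I^3$, natural for endomorphisms of $F_n$. We have $w_k-1\in I^2$, and its class is the tensor $\sum_iu_i\otimes u_i$, of rank $n$. So each $w$ in the orbit of $w_k$ has $w-1\in I^2$, with class of rank $n$. If such a $w$ lay in $F_{n-1}$, its class would be fixed by the retraction that kills $t_n$, and so would have rank less than $n$.
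\end{proof}

\begin{proof}[Proof of Theorem \ref{tcodim}]
We treat all the inputs of Example \ref{eg:inputs} at once, and consider the map $\Gamma_{n-1}\to\Gamma_n$ for $n\geq1$.

\textbf{Step 1: the complement.} Let $\hat Y=S^2\times D^{m-2}$, let $\alpha=\{\mathrm{pt}\}\times D^1\subset\hat Y$, and let $\nu$ be a tubular neighbourhood of this arc. Since $\alpha$ is boundary-parallel, the closure of $\hat Y\sm\nu$ is diffeomorphic to $M$ after rounding corners. We identify it with $M_n$, and we let $\Gamma_n$ act on $\hat Y$ by extending by the identity over $\nu$.

Let $P_k$ be the $k$th copy of $P$. Choose a ball $B_k$ in the $k$th slab that contains $\tau_k(Q)$ in its interior and in which $P_k$ is unknotted. The group $\Gamma_n$ acts on
\[
Y=\hat Y\sm(P_1\cup\cdots\cup P_n)\ \simeq\ S^2\vee\bigvee_{k=1}^n(S^1\vee S^{m-1}).
\]
The subspace $Y\sm B_n$ corresponds to the same wedge without the last circle. Take an endpoint $y_0$ of $\alpha$ as the basepoint, and let $x$ be the class of the sphere $S^2\times\{\mathrm{pt}\}\subset\partial\hat Y$ through $y_0$. As $m\geq4$, we have $\pi_1Y=F_n$ and $\pi_2Y=\bZ[F_n]\,x$, and the image of $\pi_2(Y\sm B_n)$ is $\bZ[F_{n-1}]\,x$. Elements of $\Gamma_n$ fix $\partial\hat Y$, so they act by $\varphi_*(w\,x)=\varphi_*(w)\,x$ for $w\in F_n$. Hence there is a $\Gamma_n$-invariant surjection
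\[
\eta\colon\pi_2Y\longrightarrow\bZ[\mathcal O_n]
\]
sending $w\,x$ to the orbit of $w$ if that orbit lies in $\mathcal O_n$, and to zero otherwise.

\textbf{Step 2: a homomorphism.} The complement of the balls $B_k$ in $\hat Y$ is simply-connected. So there is a map $\Delta$ from $D^2$ to this complement whose boundary is the union of $\alpha$ and an arc in $\partial\hat Y$. This boundary is fixed by $\Gamma_n$. By Lemma \ref{l:var} and the invariance of $\eta$, we obtain a homomorphism
\[
\chi=\eta\circ\var\colon\pi_0\Gamma_n\longrightarrow\bZ[\mathcal O_n].
\]
An element of $\Gamma_{n-1}$ is the identity on $B_n$, so its variation comes from $\pi_2(Y\sm B_n)$ and is killed by $\eta$. Therefore $\chi$ factors through the cokernel of $H_1(\Gamma_{n-1})\to H_1(\Gamma_n)$.

\textbf{Step 3: its image.} Let $\zeta\in\pi_2Y$. The inclusion of $Y'=\hat Y\sm\Phi_n(nQ)$ into $Y$ is a homotopy equivalence. We may therefore choose a loop of smooth arcs in $Y'$, based at $\alpha$, stationary near the endpoints and otherwise in the interior, such that the resulting loop of maps $\partial D^2\to Y$ has trace $\zeta$. A generic one-parameter family of arcs in a manifold of dimension at least $4$ has no singular points and no double points, so we may take this to be a loop of embeddings. Extend it to an isotopy $\varphi_t$ with compact support in the interior of $Y'$.

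The diffeomorphism $\varphi_1$ fixes $\alpha$ pointwise and acts trivially on $\pi_2Y$, so Lemma \ref{l:var} gives $\var(\varphi_1^2)=2\zeta$. The derivative of $\varphi_1$ normal to $\alpha$ defines an element of $\pi_1SO(m-1)=\bZ/2$, so the corresponding element for $\varphi_1^2$ is trivial. By uniqueness of tubular neighbourhoods, $\varphi_1^2$ is isotopic to a diffeomorphism $\varphi$ that is the identity near $\nu$, through diffeomorphisms that fix $\alpha$ and are compactly supported in the interior of $Y'$. Then $(\varphi,1)\in\Gamma_n$ and $\chi(\varphi,1)=2\eta(\zeta)$. The image of $\chi$ thus contains $2\bZ[\mathcal O_n]$, which has infinite rank by Lemma \ref{l:words}. This proves the statement about \eqref{eq:stab}.

\textbf{Step 4: the moduli spaces.} As $P$ is displaceable, Construction \ref{c:system} gives fibre sequences $C_n\to B\Gamma_n\to B\cD$, compatible with stabilisation. The composite $\Gamma_0\to\Gamma_n\to\cD$ is $\epsilon_n$, which is a bijection on $\pi_0$. So every element of $\pi_0\Gamma_n$ is the product of an element from $\pi_1C_n$ and an element from $\pi_0\Gamma_0$. Since $\chi$ vanishes on the latter, its pullback to $\pi_1C_n$ has the same image as $\chi$. This pullback vanishes on $\pi_1C_{n-1}$, so the cokernel of $H_1(C_{n-1})\to H_1(C_n)$ has infinite rank too.
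\end{proof}

\subsection{Interchangeability}\label{ss:necessity}

\begin{prop}\label{p:necessity}
Consider an input that is not interchangeable. Let $\Lambda'\to\Lambda$ and $\chi\colon\Lambda'\to\bZ/2$ be continuous homomorphisms, with $\chi$ non-trivial on the kernel of the first. Let $\Gamma'_n$ be the groups obtained by replacing $\Lambda$ with $\Lambda'$. Then for all sufficiently large $n$, the map $H_1(\Gamma'_{n-1})\to H_1(\Gamma'_n)$ is not surjective.
\end{prop}
\begin{proof}
Let $\Pi_n$ be the image of $\Gamma_n\to\Sigma_n$, and let $k\geq2$ be minimal with $\Pi_k\neq\Sigma_k$. Then $\Pi_k$ contains the maximal subgroup $\Sigma_{k-1}$, and so is equal to it. We claim that $\Pi_n$ fixes $n$ for all $n\geq k$.

Suppose instead that $(\varphi,g)\in\Gamma_n$ induces a permutation $\sigma$ with $\sigma(n)\neq n$. Choose a $k$-element set $A\subseteq\ul n$ containing $n$ and $\sigma^{-1}(n)$. By reparametrising the collar, we find diffeomorphisms $h,h'\colon M_k\to M_n$ that agree near the boundary and carry $\Phi_k$, in order, to the copies indexed by $A$ and by $\sigma(A)$ respectively. Then $(h')^{-1}\varphi h$, together with the corresponding coordinates of $g$, is an element of $\Gamma_k$. Its permutation moves $k$, because $\sigma$ does not send the largest element of $A$ to the largest element of $\sigma(A)$. This contradiction proves the claim.

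For $n\geq k$, applying $\chi$ to the $n$th coordinate therefore defines a homomorphism $\Gamma'_n\to\bZ/2$. It vanishes on $\Gamma'_{n-1}$. It does not vanish on $(\mathrm{id},(1,\ldots,1,g'))$, for a suitable $g'$ in the kernel of $\Lambda'\to\Lambda$.
\end{proof}

For $\Lambda=H$, the proposition applies to $\Lambda'=\Diff_H(N)$ whenever $N$ is obtained from another manifold by deleting two nearby open balls away from $T$. One takes $\chi$ to be the sign of the induced permutation of $\pi_0\partial N$.

\begin{eg}
Let $M=\mathbb{CP}^2\times[0,1]$ and $P=\mathbb{CP}^1\times\{1\}$, so that $(m,p)=(5,2)$. Let $\ell_0$ and $\ell_1$ be projective lines in the two boundary components of $M_2$. They are joined by a cylinder meeting the first copy $P_1$ once, transversely. As $H_3(M_2)=0$, it follows that $[\ell_0]\neq[\ell_1]$ in $H_2(M_2\sm P_1)$. Mapping to $H_2(M_2)$ shows that $[\ell_0]\neq-[\ell_1]$ as well. On the other hand, $P_1$ is homologous to $\ell_0$ in the complement of $P_2$, and $P_2$ is homologous to $\ell_1$ in the complement of $P_1$. So no diffeomorphism fixing the boundary exchanges $P_1$ and $P_2$, and the input is not interchangeable for any $H$.
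\end{eg}

\end{document}
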